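\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[centertableaux]{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\setZ}{\mathbb{Z}}
\DeclareMathOperator{\des}{des}

\title{Height functions and log-concavity of $P$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Alexandersson and Jal that the $P$-Eulerian polynomial of a naturally labeled poset of width two is ultra-log-concave. Neither matroids nor Lorentzian polynomials are used. Linear extensions are encoded as binary words with bounds on sums of consecutive letters, and the letters are revealed one at a time; the induction step consists of one injection and one completed square. With a second encoding, the argument covers arbitrary labelings and proves Brenti's log-concavity conjecture for every labeled poset of width two.
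\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Many classical polynomials, among them the Eulerian and Narayana polynomials, count the linear extensions of a labeled poset $(P,\omega)$ by descents. Neggers and Stanley conjectured that the resulting polynomial $W_{P,\omega}$ always has only real roots. Br\"and\'en~\cite{Branden} and Stembridge~\cite{Stembridge} found counterexamples of width two, although some families of that width, such as generalized snake posets, do give real-rooted polynomials~\cite{BraunJal}. A weaker conjecture of Brenti~\cite[Conjecture 1.1]{Brenti} predicts that $W_{P,\omega}$ is log-concave with no internal zeros.

Alexandersson and Jal~\cite[Corollaries 4.1 and 5.8]{AJ} proved more than this for naturally labeled posets of width two. If $P$ is partitioned into two chains, one of which has $r$ elements, then the coefficients of $W_P(t)=\sum_{k=0}^r a_kt^k$ have no internal zeros and satisfy
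\begin{equation}\label{eq:main}
\left(\frac{a_k}{\binom rk}\right)^2\ \ge\ \frac{a_{k-1}}{\binom r{k-1}}\cdot\frac{a_{k+1}}{\binom r{k+1}}
\qquad\text{for } 0<k<r.
\end{equation}
Their proof turns linear extensions into non-nesting rook placements, and these into the bases of a transversal matroid. The inequality then comes from two theorems of Br\"and\'en and Huh~\cite{BrandenHuh}: basis-generating polynomials of matroids are Lorentzian, and non-negative linear substitutions preserve that property.

In this paper, we prove~\eqref{eq:main} directly. We keep the passage to rook placements, with a short proof, and record each placement as a binary word. Among the words with a given prefix, we compare those that continue with $0$ to those that continue with $1$ by taking pointwise maxima and minima of their height functions. A few lines of algebra show that this comparison carries ultra-log-concavity from longer prefixes to shorter ones. The only results quoted in the proof are Dilworth's theorem and the fact that all natural labelings give the same $W_P$. The structure theory of rook matroids in~\cite{AJ}, including the multivariate Lorentzian property, is neither used nor reproved.

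The closest elementary predecessor is due to Rubey~\cite{Rubey}, who proved ordinary log-concavity of the same rook numbers, in the language of two-rowed arrays in a ladder region, by an intricate cut-and-paste injection. Proving log-concavity by shifting one height function and exchanging parts of it with another is the cluster swapping method of Sheffield~\cite[Section 8.2.2]{Sheffield}. Kahn and Neiman~\cite{KahnNeiman} derive ultra-log-concavity from a different family of inequalities for conditioned binary words, using the Johnson scheme. What we add is the observation that the exchange can be made to respect prefixes, and that this alone produces the binomial coefficients in~\eqref{eq:main}.

\subsection{Outline and main results}
Notation is fixed in Section~\ref{sec:prelim}. The remaining sections are as follows.
\begin{enumerate}
\item In Section~\ref{sec:alcoved}, we consider families of binary words defined by bounds on sums of consecutive letters. We prove that the number of ones in an initial segment has an ultra-log-concave distribution (Theorem~\ref{thm:words}).
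\item In Section~\ref{sec:natural}, we encode the linear extensions of a naturally labeled width two poset by such a family. This gives the theorem of Alexandersson and Jal (Theorem~\ref{thm:main}).
\item In Section~\ref{sec:arbitrary}, which is not needed for the above, we remove the assumption on the labeling (Theorem~\ref{thm:arbitrary}). Brenti's conjecture therefore holds for all labeled posets of width two.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
In this section, we set our conventions for posets, rook placements and sequences. Throughout, $[n]=\{1,\dots,n\}$ and $[0]=\emptyset$.

\subsection{Posets and \texorpdfstring{$P$}{P}-Eulerian polynomials}
Let $P$ be a poset with $n$ elements. A \defin{labeling} is a bijection $\omega\colon P\to[n]$, and it is \defin{natural} if it preserves order. A \defin{linear extension} is a listing $\sigma=\sigma_1\cdots\sigma_n$ of $P$ in which $p$ comes before $q$ whenever $p\prec q$. Writing $\des(\sigma)$ for the number of $i$ with $\omega(\sigma_i)>\omega(\sigma_{i+1})$, we set
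\[
W_{P,\omega}(t)=\sum_{\sigma}t^{\des(\sigma)},
\]
the sum being over all linear extensions. Let $e_j$ count the order-preserving surjections $P\to[j]$. For every natural labeling $\omega$, one has the standard identity~\cite[Section 3.15]{EC1}
\begin{equation}\label{eq:E}
E_P(t):=\sum_{j=1}^n e_jt^j=t(1+t)^{n-1}\,W_{P,\omega}\Bigl(\frac t{1+t}\Bigr).
\end{equation}
Thus all natural labelings give the same polynomial, the \defin{$P$-Eulerian polynomial} $W_P$.

The \defin{width} of $P$ is the maximum size of an antichain. By Dilworth's theorem~\cite{Dilworth}, a poset of width two can be partitioned into two non-empty chains
\begin{equation}\label{eq:chains}
p_1\prec\dots\prec p_r\qquad\text{and}\qquad q_1\prec\dots\prec q_c,\qquad r+c=n.
\end{equation}
A \defin{shuffle} is a listing of $P$ that keeps each of these two chains in order.

\subsection{Skew shapes and rook placements}
We number rows from the bottom and columns from the left. A \defin{skew shape} $\lambda/\mu$ with $r$ rows and $c$ columns is then given by weakly increasing integer sequences $\mu$ and $\lambda$ of length $r$ with $0\le\mu_i\le\lambda_i\le c$. Its cells are the pairs $(i,j)$ with $\mu_i<j\le\lambda_i$; empty rows and columns are allowed. A \defin{non-nesting rook placement} of size $k$ is a set of cells $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ and $j_1<\dots<j_k$. As in~\cite{AJ}, the polynomial counting these placements by size is denoted by $M_{\lambda/\mu}(t)$.

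\subsection{Log-concavity}
A non-negative sequence $(a_0,\dots,a_N)$ is \defin{log-concave} if $a_{k-1}a_{k+1}\le a_k^2$ for $0<k<N$. It is \defin{ultra-log-concave} if $a_k/\binom Nk$ is log-concave, that is, if
\begin{equation}\label{eq:ulc}
(k+1)(\ell+1)\,a_{k-1}a_{k+1}\le k\ell\,a_k^2\qquad\text{whenever } k,\ell\ge1 \text{ and } k+\ell=N.
\end{equation}
We then call $\sum_k a_kt^k$ ultra-log-concave \defin{of order $N$}. It is clear from~\eqref{eq:ulc} that such a sequence is log-concave, and that it stays ultra-log-concave when zeros are added at either end. A sequence has \defin{no internal zeros} if the indices of its non-zero terms form an interval.

\section{Distributional properties of alcoved families}\label{sec:alcoved}
In this section, we prove two elementary inequalities and combine them into a theorem about binary words. No posets are involved yet.

\subsection{Two inequalities}
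The first inequality lets us add two ultra-log-concave sequences. Its hypothesis~\eqref{eq:sync} is the synchronicity condition that Gross, Mansour, Tucker and Wang~\cite{GMTW} introduced for sums of ordinary log-concave sequences.

\begin{lemma}\label{lem:sum}
Let $(u_0,\dots,u_{N-1})$ and $(v_1,\dots,v_N)$ be ultra-log-concave, and put $u_N=v_0=0$. If
\begin{equation}\label{eq:sync}
u_{k+1}v_{k-1}\le u_kv_k\quad\text{and}\quad u_{k-1}v_{k+1}\le u_kv_k\qquad\text{for }0<k<N,
\end{equation}
then $(u_k+v_k)_{k=0}^N$ is ultra-log-concave.
\end{lemma}

\begin{proof}
Fix $k,\ell\ge1$ with $k+\ell=N$, and put $K=(k+1)(\ell+1)$. By~\eqref{eq:ulc},
\begin{equation}\label{eq:uv}
(k+1)\ell\,u_{k-1}u_{k+1}\le k(\ell-1)\,u_k^2,\qquad k(\ell+1)\,v_{k-1}v_{k+1}\le(k-1)\ell\,v_k^2;
\end{equation}
the first reads $0\le0$ if $\ell=1$, and the second does if $k=1$. Write $X=u_{k+1}v_{k-1}$, $Y=u_{k-1}v_{k+1}$ and $Z=u_kv_k$. Multiplying the inequalities~\eqref{eq:uv} gives $KXY\le(k-1)(\ell-1)Z^2$. Since $(Z-X)(Z-Y)\ge0$, we get
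\[
KZ(X+Y)\le KZ^2+KXY\le(2k\ell+2)Z^2.
\]
Hence $K(X+Y)\le(2k\ell+2)Z$, also when $Z=0$, as then $X=Y=0$. Together with~\eqref{eq:uv}, this yields
\begin{align*}
K(u_{k-1}+v_{k-1})(u_{k+1}+v_{k+1})
&\le\Bigl(k\ell-\frac k\ell\Bigr)u_k^2+(2k\ell+2)u_kv_k+\Bigl(k\ell-\frac\ell k\Bigr)v_k^2\\
&=k\ell\,(u_k+v_k)^2-\frac{(ku_k-\ell v_k)^2}{k\ell}.\qedhere
\end{align*}
\end{proof}

For integer vectors $f$ and $g$, let $f\vee g$ and $f\wedge g$ be their coordinatewise maximum and minimum. For sets of vectors, put $A\vee B=\{f\vee g: f\in A,\ g\in B\}$, and define $A\wedge B$ likewise. The second inequality is an easy special case of a theorem of Daykin~\cite{Daykin}. We prove it by a form of cluster swapping.

\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be finite sets of integer vectors of a common length, each closed under $\vee$ and $\wedge$. Then $|A|\,|B|\le|A\vee B|\,|A\wedge B|$.
\end{lemma}

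\begin{proof}
Call two pairs of vectors $(f,g)$ and $(f',g')$ equivalent if $\{f_i,g_i\}=\{f'_i,g'_i\}$ for every $i$. In that case, $(f\vee f',\,g\wedge g')$ and $(f\vee g',\,g\wedge f')$ are equivalent to them too, as one sees in each coordinate. So among the pairs of $A\times B$ in a given class there is one, $(f^*,g^*)$, whose first vector is largest in every coordinate. Map each pair of $A\times B$ in this class by
\[
(f,g)\longmapsto(f\vee g^*,\ g\wedge f^*)\in(A\vee B)\times(A\wedge B).
\]
The image lies in the same class, so it determines $(f^*,g^*)$. It then determines $f$, because
\[
(f\vee g^*)\wedge f^*=f\vee(f^*\wedge g^*)=f\vee(f\wedge g)=f,
\]
and also $g=f^*+g^*-f$. The map is therefore injective on $A\times B$.
\end{proof}

\subsection{Ultra-log-concavity}
We name the following families after the alcoved polytopes of Lam and Postnikov~\cite{LamPostnikov}, which are cut out by inequalities of the same kind.

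\begin{definition}
A family $\mathcal F\subseteq\{0,1\}^n$ is \defin{alcoved} if it consists of all words $w=w_1\cdots w_n$ satisfying some system of upper and lower bounds on sums $w_{i+1}+\dots+w_j$ of consecutive letters. A \defin{height function} of $w$ is a vector $h=(h_0,\dots,h_n)\in\setZ^{n+1}$ with $h_i-h_{i-1}=w_i$ for all $i\in[n]$; it is unique up to an additive constant.
\end{definition}

\begin{theorem}\label{thm:words}
Let $\mathcal F\subseteq\{0,1\}^n$ be alcoved, let $0\le m\le n$, and let $a_k$ be the number of $w\in\mathcal F$ with $w_1+\dots+w_m=k$. Then $(a_0,\dots,a_m)$ is ultra-log-concave with no internal zeros.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the set of all height functions of words in $\mathcal F$. It is defined inside $\setZ^{n+1}$ by inequalities of the form $h_j\le h_i+\text{constant}$, so it is closed under $\vee$ and $\wedge$.

For a binary word $\pi$ of length $i\le m$, let $a_k(\pi)$ count the $w\in\mathcal F$ that begin with $\pi$ and satisfy $w_{i+1}+\dots+w_m=k$. We show by downward induction on $i$ that $(a_k(\pi))_{k=0}^{m-i}$ is ultra-log-concave; the empty word then gives the sequence in the theorem. The case $i=m$ is trivial. For $i<m$, we have
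\[
a_k(\pi)=u_k+v_k,\qquad\text{where } u_k=a_k(\pi0)\text{ and } v_k=a_{k-1}(\pi1).
\]
By the induction hypothesis and Lemma~\ref{lem:sum} with $N=m-i$, it suffices to check~\eqref{eq:sync}.

For $\varepsilon\in\{0,1\}$, let $H_\varepsilon(s,s')$ be the set of $h\in\mathcal H$ with $h_i=s$ and $h_m=s'$ whose word begins with $\pi\varepsilon$. Then $|H_0(s,s')|=u_{s'-s}$ and $|H_1(s,s')|=v_{s'-s}$. These sets arise from $\mathcal H$ by prescribing coordinates, so they are closed under $\vee$ and $\wedge$. Take
\[
A=H_\varepsilon(0,k+1)\qquad\text{and}\qquad B=H_{1-\varepsilon}(1,k).
\]
For $f\in A$ and $g\in B$, we have $g_j=f_j+1$ for $j\le i$ and $f_{i+1}\le1\le g_{i+1}$, whereas $f_m>g_m$. Hence
\[
A\wedge B\subseteq H_\varepsilon(0,k)\qquad\text{and}\qquad A\vee B\subseteq H_{1-\varepsilon}(1,k+1).
\]
Lemma~\ref{lem:swap} gives $|A|\,|B|\le u_kv_k$. For $\varepsilon=0$ and $\varepsilon=1$, these are the two inequalities~\eqref{eq:sync}.

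Finally, suppose that $j<k<\ell$ and $a_j,a_\ell>0$. Choose $f,g\in\mathcal H$ with $(f_0,f_m)=(0,\ell)$ and $(g_0,g_m)=(k-j,k)$. The word of $f\wedge g$ is counted by $a_k$, so $a_k>0$.
\end{proof}

\begin{remark}
The injection in Lemma~\ref{lem:swap} preserves $f+g$. Theorem~\ref{thm:words} therefore remains true, with the same proof, if each word is counted with weight $\prod_i\xi_i^{w_i}$ for positive reals $\xi_1,\dots,\xi_n$. For $\mathcal F=\{0,1\}^n$ and $m=n$, this gives Newton's inequalities for positive numbers.
\end{remark}

\section{Linear extensions as binary words}\label{sec:natural}
In this section, we pass from linear extensions to rook placements and from rook placements to an alcoved family. The main theorem then follows from Theorem~\ref{thm:words}.

\subsection{The encoding}
Both steps are versions of constructions of Alexandersson and Jal. The first is the univariate form of~\cite[Theorem 5.4 and Lemma 5.6]{AJ}. In the second, a placement is recorded by its rows and columns, as in~\cite[Section 3]{AJ}.

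\begin{lemma}\label{lem:rooks}
Let $P$ be partitioned into chains as in~\eqref{eq:chains}, and put
\[
\mu_i=|\{j: q_j\prec p_i\}|,\qquad\lambda_i=c-|\{j: p_i\prec q_j\}|.
\]
Then $\lambda/\mu$ is a skew shape with $r$ rows, and $W_P=M_{\lambda/\mu}$.
\end{lemma}

\begin{proof}
Clearly $\mu$ and $\lambda$ are weakly increasing and $\mu_i\le\lambda_i$. Encode a shuffle by $z_1\le\dots\le z_r$, where $z_i$ is the number of $q$'s listed before $p_i$, and put $z_0=0$. The shuffle is a linear extension exactly when $\mu_i\le z_i\le\lambda_i$ for all $i\in[r]$. Label each element by its position in the linear extension $z=\mu$. This labeling is natural, and $\omega(q_j)>\omega(p_i)$ if and only if $j>\mu_i$.

In a linear extension, neighbors from the same chain form an ascent. So do neighbors $p_iq_j$, since $j=z_i+1>\mu_i$. Neighbors $q_jp_i$ occur exactly when $j=z_i>z_{i-1}$. The descents thus correspond to the indices $i$ with
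\begin{equation}\label{eq:descent}
z_i>\max(z_{i-1},\mu_i).
\end{equation}
Placing a rook at $(i,z_i)$ for each such $i$ gives a non-nesting placement on $\lambda/\mu$. In all other rows $z_i=\max(z_{i-1},\mu_i)$, so the placement determines $z$.

Conversely, given a non-nesting placement, let $z_i$ be the maximum of $\mu_i$ and the columns of the rooks in rows $1,\dots,i$. Then $z$ is weakly increasing and $\mu_i\le z_i\le\lambda_i$. Moreover,~\eqref{eq:descent} holds exactly when row $i$ has a rook, and that rook is at $(i,z_i)$. We have a bijection taking descents to rooks.
\end{proof}

Let $\lambda/\mu$ have $r$ rows and $c$ columns, and let $n=r+c$. We identify a pair of sets $I\subseteq[r]$, $J\subseteq[c]$ with the word $w\in\{0,1\}^n$ given by
\[
w_i=1\iff i\in I\quad(i\in[r]),\qquad\qquad w_{n+1-j}=0\iff j\in J\quad(j\in[c]).
\]
The \defin{word of a placement} is obtained by taking for $I$ and $J$ its occupied rows and columns. The size of the placement is then $w_1+\dots+w_r$.

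\begin{lemma}\label{lem:words}
The non-nesting rook placements on $\lambda/\mu$ have distinct words, and these words form an alcoved family.
\end{lemma}

\begin{proof}
A non-nesting placement pairs the elements of $I$ and $J$ in increasing order, so it is determined by its word. A pair $(I,J)$ comes from a placement if and only if $|I|=|J|$ and
\begin{equation}\label{eq:hall}
|I\cap[i]|\le|J\cap[\lambda_i]|,\qquad|J\cap[\mu_i]|\le|I\cap[i-1]|\qquad\text{for all } i\in[r].
\end{equation}
Indeed, rooks in rows $\le i$ lie in columns $\le\lambda_i$, and rooks in columns $\le\mu_i$ lie in rows $<i$. Conversely, if $i$ and $j$ are the $k$th smallest elements of $I$ and $J$, then~\eqref{eq:hall} reads $|J\cap[\mu_i]|<k\le|J\cap[\lambda_i]|$, which says that $\mu_i<j\le\lambda_i$.

The condition $|I|=|J|$ means $w_1+\dots+w_n=c$. When it holds,
\[
|J\cap[j]|-|I\cap[i]|=(w_{i+1}+\dots+w_{n-j})-(c-j)\qquad\text{for } 0\le i\le r,\ 0\le j\le c,
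\]
so each inequality in~\eqref{eq:hall} bounds a sum of consecutive letters.
\end{proof}

\begin{example}
Let $r=c=3$, with the additional relations $p_1\prec q_3$ and $q_1\prec p_3$. Then $\lambda=(2,3,3)$ and $\mu=(0,0,1)$. The linear extension $q_1p_1p_2q_2q_3p_3$ has labels $312564$ and $z=(1,1,3)$. Its two descents give the placement below, whose word is $101010$.
\[
\ytableausetup{boxsize=1.4em}
\begin{ytableau}
\none[p_3] & \none & {} & \bullet\\
\none[p_2] & {} & {} & {}\\
\none[p_1] & \bullet & {}\\
\none & \none[q_1] & \none[q_2] & \none[q_3]
\end{ytableau}
\]
The alcoved family consists of the words with three ones such that $w_2+w_3+w_4\ge1$ and $w_3+w_4+w_5\le2$. Counting by $w_1+w_2+w_3$ gives $W_P(t)=1+7t+9t^2+t^3$.
\end{example}

\subsection{Ultra-log-concavity of \texorpdfstring{$W_P$}{WP}}
The main theorem is now immediate.

\begin{theorem}[{Alexandersson--Jal~\cite[Corollaries 4.1 and 5.8]{AJ}}]\label{thm:main}
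Let $P$ be a naturally labeled poset of width two, partitioned into chains of sizes $r$ and $c$. Then $W_P$ is ultra-log-concave of order $r$ with no internal zeros. The same holds for $M_{\lambda/\mu}$, for every skew shape $\lambda/\mu$ with $r$ rows.
\end{theorem}

\begin{proof}
For $M_{\lambda/\mu}$, apply Theorem~\ref{thm:words} with $m=r$ to the family in Lemma~\ref{lem:words}. The statement about $W_P$ follows by Lemma~\ref{lem:rooks}.
\end{proof}

Since the chains may be interchanged, the order can be taken to be $\min(r,c)$. For completeness, we also derive the consequence for $E_P$ that is recorded in~\cite[Corollary 5.8]{AJ}.

\begin{corollary}
If $P$ has width two and $n$ elements, then $(e_1,\dots,e_n)$ is ultra-log-concave.
\end{corollary}

\begin{proof}
Write $W_P(t)=\sum_k\binom{n-1}kb_kt^k$. As $r\le n-1$, the sequence $(b_k)$ is log-concave with no internal zeros. By~\eqref{eq:E}, the numbers $\hat e_j=e_{j+1}/\binom{n-1}j$ satisfy $\hat e_j=\sum_k\binom jkb_k$. Fix $0<j<n-1$ and put $f_i=\sum_k\binom{j-1}kb_{k+i}$. Pascal's rule gives
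\[
\hat e_j^{\,2}-\hat e_{j-1}\hat e_{j+1}=(f_0+f_1)^2-f_0(f_0+2f_1+f_2)=f_1^2-f_0f_2.
\]
Here $f_0,f_1,f_2$ are consecutive coefficients of $(1+t)^{j-1}\sum_kb_kt^k$. A product of log-concave polynomials with non-negative coefficients and no internal zeros is log-concave~\cite[Proposition 2]{StanleySurvey}, so the right-hand side is non-negative.
\end{proof}

\section{Arbitrary labelings}\label{sec:arbitrary}
In this section, we apply Theorem~\ref{thm:words} to labelings that need not be natural, such as those in Br\"and\'en's counterexamples~\cite{Branden}. Only the encoding changes.

\begin{theorem}\label{thm:arbitrary}
Let $P$ be partitioned into chains as in~\eqref{eq:chains}, and let $\omega$ be any labeling. Let $d$ and $d'$ be the numbers of descents of $\omega(p_1)\cdots\omega(p_r)$ and $\omega(q_1)\cdots\omega(q_c)$, and put $m=r+d'-d$. Then $t^{-d}W_{P,\omega}(t)$ is a polynomial, and it is ultra-log-concave of order $m$ with no internal zeros. In particular, Brenti's conjecture holds for $(P,\omega)$.
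\end{theorem}

\begin{remark}
Claim 2 below contains the classical enumeration of shuffles by descents. This is a case of Stanley's shuffling theorem, which Goulden~\cite{Goulden} proved bijectively. The additional property we need is Claim 3, which describes the relations between the two chains.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Rescale the labels to lie in $(0,1)$. Extend the chains by dummy elements $p_{r+1}$ and $q_{c+1}$, with distinct labels in $(0,1)$ larger than all the others; these do not appear in shuffles. The \defin{lift} of a sequence of distinct labels is obtained by adding to each term the number of descents completed up to that term. It is the unique sequence with the same fractional parts whose first term and increments all lie in $(0,1)$. Let $x_1,\dots,x_{r+1}$ and $y_1,\dots,y_{c+1}$ be the lifts of the two extended chains, so that $\lfloor x_{r+1}\rfloor=d$ and $\lfloor y_{c+1}\rfloor=d'$. No difference $x_i-y_j$ is an integer.

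Read a shuffle $\sigma$ from left to right, writing $0$ for each $p$ and $1$ for each $q$. Append each letter to one of two words $S$ and $T$, initially empty, by the following rule. Suppose that $p_1,\dots,p_i$ and $q_1,\dots,q_j$ have been read, that $S$ contains $\alpha$ ones, and that $T$ contains $\beta$ zeros. Then
\begin{equation}\label{eq:lengths}
|S|=i+\alpha-\beta\qquad\text{and}\qquad|T|=j+\beta-\alpha.
\end{equation}
Put $X=x_{i+1}+\alpha$ and $Y=y_{j+1}+\beta$. The next letter goes to $S$ if $X<Y$, and to $T$ if $Y<X$. At the end, let $w$ be the word $S$ followed by the reverse of $T$. The rule is symmetric under exchanging the two chains, the letters $0$ and $1$, and the words $S$ and $T$.

\medskip
\textbf{Claim 1:} Let $\tau$ be the last term of the lift of the part of $\sigma$ read so far, with $\tau=0$ at the start. Then $X$ and $Y$ lie in $(\tau,\tau+1)$.

\textbf{Proof of Claim 1:} This holds at the start. Suppose that it holds at some stage and, by symmetry, that $p_{i+1}$ is read next. Since $X$ has the label of $p_{i+1}$ as its fractional part, the new value of $\tau$ is the old value of $X$. The number $\alpha$ does not change, so $X$ grows by $x_{i+2}-x_{i+1}\in(0,1)$. The number $Y$ is unchanged if it was larger than $X$, and grows by $1$ otherwise. In both cases it ends up in the new interval $(\tau,\tau+1)$.

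\medskip
\textbf{Claim 2:} At the end, $|S|=m$ and $\des(\sigma)=d+w_1+\dots+w_m$. The map $\sigma\mapsto w$ is a bijection from shuffles to binary words of length $n$ with $c$ ones.

\textbf{Proof of Claim 2:} The dummy labels are the largest, so at the end Claim 1 gives $\lfloor X\rfloor=\lfloor Y\rfloor=\lfloor\tau\rfloor$. This says that $d+\alpha=d'+\beta=\des(\sigma)$, and both formulas follow from~\eqref{eq:lengths}. In particular, $w$ determines $S$ and $T$. These determine $\sigma$, because the letters already recovered tell us which of the two words holds the next one. The map is thus an injection between two sets of size $\binom nc$.

\medskip
Define $s(i,j)=\lfloor i-x_i+y_j\rfloor$ and $s'(i,j)=\lfloor j-y_j+x_i\rfloor$. Their sum is $i+j-1$. Both are non-negative at $(1,1)$ and weakly increasing in each argument. Moreover, $s(r,c+1)=m$ and $s'(r+1,c)=n-m$, so the prefixes in the next claim exist.

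\medskip
\textbf{Claim 3:} Let $i\in[r]$ and $j\in[c]$. Then $p_i$ precedes $q_j$ in $\sigma$ if and only if the first $s(i,j)$ letters of $S$ and the first $s'(i,j)$ letters of $T$ together contain fewer than $j$ ones.

\textbf{Proof of Claim 3:} Suppose that $p_i$ precedes $q_j$. Stop just after reading $p_i$, and let $q_{j'}$ be the first unread $q$, so that $j'\le j$. At this moment $\tau=x_i+\alpha$ and $Y=y_{j'}+\beta$, so Claim 1 gives $\alpha-\beta=\lfloor y_{j'}-x_i\rfloor$. By~\eqref{eq:lengths}, the current lengths of $S$ and $T$ are $s(i,j')\le s(i,j)$ and $s'(i,j')\le s'(i,j)$. The two prefixes therefore contain every letter read so far. At least $i$ of their $i+j-1$ letters are zeros, so fewer than $j$ are ones. If instead $q_j$ precedes $p_i$, the symmetric argument shows that they contain at least $j$ ones.

\medskip
Since $w$ has $c$ ones in total, Claim 3 says that $p_i$ precedes $q_j$ exactly when
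\[
w_{s(i,j)+1}+\dots+w_{n-s'(i,j)}\ge c-j+1.
\]
Each relation $p_i\prec q_j$ of $P$ thus imposes a lower bound on a sum of consecutive letters, and each relation $q_j\prec p_i$ imposes an upper bound. By Claim 2, the words of the linear extensions form an alcoved family, and Theorem~\ref{thm:words} completes the proof.
\end{proof}

\end{document}
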